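\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\hb{\hat\beta}\def\hp{\hat\psi}\def\tp{\theta^\perp}
\def\cD{\mathcal D}\def\cR{\mathcal R}\def\cG{\mathcal G}\def\cN{\mathcal N}

\title{Joint normality with observable adjustments in single-index models\\ for arbitrary convex penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regularized M-estimators in single-index models with Gaussian covariates and unknown link. For strongly convex penalties, Bellec proved that most coordinates of the de-biased estimator are approximately normal after rescaling by observable adjustments, and conjectured that strong convexity can be replaced by bounds on a few scalars.

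We prove this normal approximation for every convex penalty, and for the whole vector at once. The standardized de-biased estimator is coupled with one $N(0,I_p)$ vector, with \emph{total} squared error $O(\log(n+p))$ as soon as one observable ratio is bounded. The error is $O(1)$ in the non-degenerate proportional regime, and this order is optimal. The latter case includes the logistic Lasso with no sparsity assumption. For non-smooth losses, fitting with a small random offset gives a derivative-free adjustment that is valid for every convex loss and penalty. The proofs rest on an exact change of variables from the design matrix to the two Gaussian vectors of Gordon's auxiliary problem.
\end{abstract}

\section{Introduction}

We observe iid pairs $(x_i,y_i)_{i\le n}$ with
\begin{equation}\label{model}
x_i\sim N(0,\Sigma),\qquad y_i=F(x_i^Tw,\epsilon_i),\qquad w^T\Sigma w=1,
\end{equation}
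where the link $F$ and the index $w\in\R^p$ are unknown and $\epsilon_i$ is independent of $x_i$. Linear, logistic and one-bit regression are special cases. Let $X$ be the matrix with rows $x_i^T$. For convex losses $\ell_y$ and a convex penalty $g$, consider
\begin{equation}\label{est}
\hb\in\argmin_{b\in\R^p}\frac1n\sum_{i=1}^n\ell_{y_i}(x_i^Tb)+g(b),\qquad \hp_i=-\ell_{y_i}'(x_i^T\hb).
\end{equation}
The goal is inference on $w$ from $\hb$, using only quantities computed from $(X,y,\Sigma)$.

\subsection{Prior works}

Bellec \cite{B} introduced observable scalars $(\hat v,\hat r,\hat t)$ and a de-biased estimate $\hb^{(d)}$. Write $\Omega_{jj}=(\Sigma^{-1})_{jj}$. Theorem 4.1 of \cite{B} states that for each $j$ there is $Z_j\sim N(0,1)$ such that
\begin{equation}\label{old}
\frac1p\sum_{j=1}^p\E\Big[\Big(\frac{\sqrt n}{\hat r\,\Omega_{jj}^{1/2}}\big(\hat v\hb_j^{(d)}-\pm\hat t\,w_j\big)-Z_j\Big)^2\Big]\le\frac{C}{\sqrt p},
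\end{equation}
where $\pm$ is an unidentifiable sign. The bound improves to $C/p$ if $\pm\hat t$ is replaced by its unobservable target $t_*$. The hypotheses are that $g$ is strongly convex, that $\ell_y'$ is Lipschitz, that $p\asymp n$, and that $\Sigma$ is well conditioned. A separate theorem in \cite{B} treats $g=0$ with $p<n$.

This result has two main limitations. The first is strong convexity, which excludes the logistic Lasso and convex constraints. Section 2 of \cite{B} conjectures that it can be dropped when certain scalars are bounded above and below. It is still assumed in the sequels \cite{BI,BII}. Even for least squares in linear models, the general theory of \cite{BZ} needs it when $p>n$. The Lasso in linear models is treated in \cite{MM,CMW} by arguments specific to the $\ell_1$ norm.

The second limitation is that nothing is proved about the joint law of the $Z_j$. The same is true of the normal variables that \cite{B} attaches to the predicted values, and their independence is a hypothesis in the link estimation theorem of \cite{SUI}. The convex Gaussian min-max theorem \cite{Go,TAH} does describe the whole vector, through deterministic parameters. However, it passes through the optimal value, and the resulting bounds on normalized Lipschitz statistics are of order $p^{-1/4}$ \cite{CMW}. See also \cite{LW} for non-asymptotic results on approximate message passing, and \cite{Lo} for linear functionals under ridge penalties and non-Gaussian designs.

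\subsection{Contributions}

\paragraph{A first look at the results.} We construct a single vector $Z\sim N(0,I_p)$ such that, for any convex penalty,
\[
\Big\|\frac{\sqrt n}{\hat r}\Sigma^{1/2}\big(\hat v\hb^{(d)}-t_*w\big)-Z\Big\|^2=O_\P(1)
\]
in the non-degenerate proportional regime. Both vectors have squared norm about $p$.

\paragraph{Main contributions.}
\begin{itemize}
\item Theorem \ref{main} proves this bound with no curvature assumption on $g$ and no condition on $\Sigma$ beyond invertibility. Without non-degeneracy, and for any $p\le e^n$, it holds with an extra factor $\log(n+p)$ provided that $\|\Sigma^{1/2}\hb\|/\hat r$ is bounded. This confirms the conjecture of \cite{B} for the normal approximation.
\item Corollary \ref{cor} gives \eqref{old} with jointly Gaussian $Z_j$. In the non-degenerate regime the rate is $1/p$ when $t_*/\hat r$ stays away from zero. Section \ref{sharp} shows that the rate is sharp at every signal level.
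\item Theorem \ref{pred} gives the analogous joint result for the predicted values, and an estimate of the correlation of $\hb$ with $w$.
\item Theorem \ref{nonsmooth} removes the smoothness of the loss, for an estimator fitted with a random offset.
\item Proposition \ref{lasso} verifies non-degeneracy for the logistic Lasso, for any fixed tuning constant and any ratio $p/n$.
\end{itemize}
We do not know whether the logarithm can be removed in degenerate cases. The marginal bounds of \cite{B}, under strong convexity, do not contain it.

The proof does not use Stein's formula. We map the design injectively to the two Gaussian vectors of Gordon's auxiliary problem \cite{Go}, and compute the Jacobian exactly. This is a computation of Kac--Rice type. The Kac--Rice formula was applied to empirical risks in \cite{MBB,AMS}, at the level of exponential rates. Here an exact formula for an expected determinant, in the spirit of \cite{GG}, controls the likelihood ratio up to a polynomial factor, and up to a constant in the non-degenerate case. Talagrand's inequality \cite{T} then yields the coupling.

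\subsection{Organization}
Sections \ref{sec:ass} and \ref{sec:der} give the assumptions and the adjustments. Sections \ref{sec:main} and \ref{sec:ns} state the results for smooth and non-smooth losses. Section \ref{sec:ex} contains examples. The remaining proofs are in the supplement.

\subsection{Notation}
The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $I_E$ is the indicator of $E$. Constants $C$ are absolute, and constants $C(K)$ depend only on $K$. Both may change from line to line. Couplings are built on an enlarged probability space.

\section{Assumptions}\label{sec:ass}

\begin{assumption}\label{a1}
Model \eqref{model} holds with $\Sigma$ invertible, $n\ge2$ and $3\le p\le e^n$. The penalty $g:\R^p\to\R\cup\{+\infty\}$ is proper, convex and lower semicontinuous. Each $\ell_y:\R\to\R$ is convex, and depends measurably on $y$.
\end{assumption}

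\begin{assumption}\label{a2}
Each $\ell_y$ is differentiable and $\ell_y'$ is $1$-Lipschitz.
\end{assumption}

A minimizer need not exist, so we work on the event
\[
E_0=\{\text{the set of minimizers in \eqref{est} is nonempty and bounded, and }\hp\ne0\}.
\]
On $E_0$, $\hb$ is any measurable choice of minimizer. As in \cite{B}, let
\[
\hat r=\|\hp\|/\sqrt n,\qquad a_*=w^T\Sigma\hb,\qquad \sigma_*^2=\|\Sigma^{1/2}\hb\|^2-a_*^2 .
\]
Our bounds depend on the problem through $\rho=\sigma_*/\hat r$. This is at most the observable ratio $\|\Sigma^{1/2}\hb\|/\hat r$.

Under the assumptions of \cite[Theorem 4.1]{B}, the event $E_0$ has probability one and $\rho$ is at most a constant times $\|X\Sigma^{-1/2}\|/\sqrt n$. All moments of $\rho$ are then bounded.

\section{Derivatives and observable adjustments}\label{sec:der}

For $o\in\R^n$, let $\hp(o)$ be the vector $\hp$ obtained when $x_i^Tb$ is replaced by $x_i^Tb+o_i$ in \eqref{est}. Let $P_\psi$ be the orthogonal projection onto $\hp^\perp$, and let $D=\diag(\ell''_{y_i}(x_i^T\hb))$ when these derivatives exist.

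\begin{proposition}\label{der}
Let Assumptions \ref{a1} and \ref{a2} hold. Almost surely on $E_0\cap\{\sigma_*>0\}$, there is a symmetric matrix $V$ with $0\preceq V\preceq P_\psi$ such that
\[
Vo=-P_\psi\,\tfrac{d}{dt}\hp(to)\big|_{t=0}\qquad\text{for all }o\perp\hp .
\]
If $D$ exists, then $\tr V\le\tr D$.
\end{proposition}

Put $V=0$ when there is no such matrix. Define
\begin{equation}\label{adj}
\hat v=\frac{\tr V}n,\qquad \hat d=\hat v\hb+\frac{\Sigma^{-1}X^T\hp}n,\qquad t_*=w^T\Sigma\hat d,\qquad \hat t=\Big(\|\Sigma^{1/2}\hat d\|^2-\frac pn\hat r^2\Big)_+^{1/2}.
\end{equation}
In the notation of \cite{B}, $\hat d$ is $\hat v\hb^{(d)}$, and $\hat t$ is the variant called $\tilde t$. When the derivative formula of \cite{B} holds with a matrix $\hat A$, we have $V=P_\psi(D-DX\hat AX^TD)P_\psi$. So the closed forms given there apply. The projections change the trace by a single diagonal term, and a bounded change of $n\hat v$ moves the vector $\xi$ below by only $O(\rho/\sqrt n)$.

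When $D$ exists and $\hat v>0$, let $\hat\gamma\in[0,1/\hat v]$ be the unique solution of
\begin{equation}\label{gam}
H(\hat\gamma)=\hat v,\qquad H(\gamma)=\frac1n\sum_{i=1}^n\frac{D_{ii}}{1+\gamma D_{ii}} .
\end{equation}
Equations of this type are standard in mean-field theory; see, e.g., \cite{CW}. For the square and Huber losses, \eqref{gam} gives the same function of $\hat v$ as the adjustment $\hat\gamma$ of \cite{B}.

\section{Main results for smooth losses}\label{sec:main}

\subsection{Joint normality and confidence intervals}

Define the standardized error and, for $K\ge1$, the non-degeneracy event
\begin{equation}\label{xi}
\xi=\frac{\sqrt n}{\hat r}\Sigma^{1/2}(\hat d-t_*w),\qquad E_K=E_0\cap\{\hat v\ge1/K,\ 1/K\le\rho\le K\}.
\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold. There is $Z\sim N(0,I_p)$, independent of $(Xw,y)$, with the following properties.
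\begin{enumerate}
\item[(i)] For every event $E\subset E_0$,
\[
\E\big[I_E\|\xi-Z\|^2\big]\le C\big(1+\E[I_E\rho^4]^{1/2}\big)\log(n+p).
\]
\item[(ii)] For every $K\ge1$ with $p\le Kn$,
\[
\E\big[I_{E_K}\|\xi-Z\|^2\big]\le C(K).
\]
\end{enumerate}
\end{theorem}

By (ii) and Gaussian concentration, $f(\xi)=\E f(Z)+O_\P(1)$ on $E_K$ for every $1$-Lipschitz $f:\R^p\to\R$. In particular, averages of Lipschitz functions of the coordinates are approximated at rate $p^{-1/2}$.

Next we replace $t_*$ by its estimate. The variables $Z_j=\Omega_{jj}^{-1/2}e_j^T\Sigma^{-1/2}Z$ are standard normal and jointly Gaussian. Let $\kappa$ be the largest eigenvalue of their covariance matrix. It is at most the condition number of $\Sigma$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, let $\eta\ge0$ and let $E\subset E_0$ be an event on which $|t_*|\ge\eta\hat r\sqrt{p/n}$. With $B=1+\E[I_E\|\xi-Z\|^2]$ and $\pm$ the sign of $t_*$,
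\begin{equation}\label{new}
\frac1p\sum_{j=1}^p\E\Big[I_E\Big(\frac{\sqrt n}{\hat r\,\Omega_{jj}^{1/2}}\big(\hat d_j-\pm\hat t\,w_j\big)-Z_j\Big)^2\Big]\le\frac{C\kappa}p\Big(B+\min\Big\{\sqrt{pB},\frac B{\eta^2}\Big\}\Big).
\end{equation}
If $E\subset E_K$, $p\le Kn$ and $\eta\le1$, this is at most $C(K)\kappa\min\{p^{-1/2},\eta^{-2}p^{-1}\}$.
\end{corollary}

\begin{proof}
Let $T=\sqrt n\,t_*/\hat r$, $\hat T=\sqrt n\,\hat t/\hat r$ and $e=|\|\xi\|-\sqrt p|$. Then $\E[I_Ee^2]\le CB$. Since $\xi\perp\Sigma^{1/2}w$, we have $\hat T^2=(T^2+\|\xi\|^2-p)_+$. Thus
\[
\Delta:=|\hat T^2-T^2|\le3\max\{e^2,\sqrt p\,e\}.
\]
On $E$ we have $T^2\ge\eta^2p$, so
\[
(\hat T-|T|)^2\le\min\{\Delta,\Delta^2/T^2\}\le3e^2+\min\{3\sqrt p\,e,\ 9e^2/\eta^2\}.
\]
The sum of squares in \eqref{new} is at most $\kappa\|\xi-Z+(T-\pm\hat T)\Sigma^{1/2}w\|^2$. Taking expectations gives the claim.
\end{proof}

The confidence intervals for $\pm w_j$ have endpoints $(\hat d_j\mp z_{\alpha/2}\hat r\sqrt{\Omega_{jj}/n})/\hat t$, where $z_{\alpha/2}$ is the normal quantile. For fixed $K,\kappa$ and $\eta>0$, only a bounded number of the $p$ expectations in \eqref{new} can exceed a given tolerance.

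\subsection{Proximal representations and correlation estimation}

When $\hat v>0$, the KKT conditions say that $\hb$ minimizes $\frac{\hat v}2\|\Sigma^{1/2}b\|^2-b^T\Sigma\hat d+g(b)$. Replace $\hat d$ by $t_*w+\hat rn^{-1/2}\Sigma^{-1/2}Z$ in this problem. The minimizer then moves by at most $\hat r\|\xi-Z\|/(\sqrt n\,\hat v)$ in the norm $\|\Sigma^{1/2}\cdot\|$. This is a proximal representation of $\hb$ for general $g$ and $\Sigma$. The next result is its counterpart for the predicted values.

\begin{theorem}\label{pred}
Let Assumptions \ref{a1} and \ref{a2} hold, let $p\le Kn$, and suppose that $D$ exists almost surely on $E_K$. There is $Z'\sim N(0,I_n)$, independent of $(Z,Xw,y)$, such that
\begin{align*}
\E\Big[I_{E_K}\,\sigma_*^{-2}\big\|X\hb-\hat\gamma\hp-a_*Xw-\sigma_*Z'\big\|^2\Big]&\le C(K),\\
\E\Big[I_{E_K}\,\hat r^{-4}\Big(\hat v\|\Sigma^{1/2}\hb\|^2+\tfrac1n\hp^TX\hb-\hat\gamma\hat r^2-a_*t_*\Big)^2\Big]&\le C(K)/n .
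\end{align*}
\end{theorem}

By the first bound, $x_i^T\hb$ is close to the proximal map of $\hat\gamma\ell_{y_i}$ evaluated at $a_*x_i^Tw+\sigma_*Z_i'$, with \emph{independent} $Z_i'$. The second bound estimates $a_*t_*$. Dividing by $\hat t$ then estimates $|a_*|$ at rate $n^{-1/2}$, when $|a_*|$ is bounded and $|t_*|/\hat r$ is bounded below.

\section{Main result for non-smooth losses}\label{sec:ns}

For losses such as the hinge or quantile loss, $\hp(o)$ can jump, and derivatives are no longer a suitable tool. Instead, fix $\varepsilon>0$, draw $\zeta\sim N(0,I_n)$ independently of the data, and compute
\begin{equation}\label{dith}
\hb\in\argmin_b\frac1n\sum_{i=1}^n\ell_{y_i}(x_i^Tb+\varepsilon\zeta_i)+g(b),\qquad \hat v=-\frac{\zeta^T\hp}{n\varepsilon}.
\end{equation}
Here $\hp$ is a dual solution, meaning that $-\hp_i\in\partial\ell_{y_i}(x_i^T\hb+\varepsilon\zeta_i)$ and $X^T\hp\in n\partial g(\hb)$. Define $E_0,\hat r,\sigma_*,\hat d,t_*$ and $\xi$ from these by the same formulas as before. The adjustment in \eqref{dith} resembles Monte Carlo estimates of degrees of freedom \cite{Ye}, but it uses a single fit.

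\begin{theorem}\label{nonsmooth}
Under Assumption \ref{a1} alone, there is $Z\sim N(0,I_p)$ such that
\[
\E\Big[I_{E_0}\frac{\|\xi-Z\|^2}{1+\sigma_*^2/\varepsilon^2}\Big]\le C\log(n+p).
\]
\end{theorem}

If $\sigma_*$ is bounded, the mean squared error per coordinate vanishes whenever $\varepsilon^2\gg\log(n+p)/p$. The theorem concerns the perturbed estimator \eqref{dith}; we make no claim for $\varepsilon=0$.

\section{Examples}\label{sec:ex}

\subsection{The logistic Lasso}

\begin{proposition}\label{lasso}
Let $y_i\in\{\pm1\}$, $\ell_y(t)=\log(1+e^{-yt})$ and $g(b)=\lambda n^{-1/2}\|b\|_1$. Suppose that $\lambda$, $p/n$ and the eigenvalues of $\Sigma$ lie in $[1/A,A]$, and that $\E[(y_1x_1^Tb)_-]\ge\|\Sigma^{1/2}b\|/A$ for all $b$. Then for every $\delta>0$ there is $K=K(A,\delta)$ such that $\P(E_K)\ge1-\delta$ for $n\ge K$.
\end{proposition}

The last hypothesis says that the classes overlap. It holds, for instance, in a logistic model with bounded signal strength. Hence $\|\xi-Z\|=O_\P(1)$, with no sparsity condition on $w$ or $\hb$.

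\subsection{Sharpness of the rates}\label{sharp}

Take $p=n\to\infty$, $\Sigma=I_p$, $w=e_1$ and $y_i=\eta x_{i1}$ with $\eta\in[0,1]$. Use the square loss, and let $g$ constrain $\hb=e_2$. Then $\hp=X(\eta e_1-e_2)$, $\hat v=1-1/n$, $t_*=\eta+O_\P(n^{-1/2})$ and $\P(E_2)\to1$.

By the central limit theorem, $\xi_2$ is asymptotically normal with variance $(2+\eta^2)/(1+\eta^2)\ge3/2$. This is the variance spike of \cite{BZ}. So the error in Theorem \ref{main}(ii) does not tend to zero, even in directions orthogonal to $w$.

With $T,\hat T$ as in the proof of Corollary \ref{cor}, we have $\hat T^2=(T^2+\xi_2^2+\chi^2_{p-2}-p)_+$. Therefore $\hat T-|T|\gtrsim\min\{p^{1/4},1/\eta\}$ with probability bounded away from zero. Use coordinate $1$ when this minimum is large, and coordinate $2$ otherwise. It follows that, for any standard normal $Z_j$ and any $E$ with $\P(E)\to1$, the left side of \eqref{new} is at least of order $\min\{p^{-1/2},\eta^{-2}p^{-1}\}$.

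\appendix
\section*{SUPPLEMENT}

\section{Derivatives}\label{A}

\subsection{Change of variable and differentiability}

We use the rotation of \cite{B}. Let $O$ be orthogonal with $O\Sigma^{1/2}w=e_1$, and write
\[
X\Sigma^{-1/2}O^T=[U,G],\qquad O\Sigma^{1/2}b=\theta=(a,\tp),\qquad q=p-1 .
\]
The matrix $G\in\R^{n\times q}$ has iid $N(0,1)$ entries and is independent of $(U,y)$. \emph{We condition on $(U,y)$ throughout Appendices \ref{A}--\ref{C}.}

Let $L(v)=\sum_i\ell_{y_i}(v_i)$ and $R(\theta)=ng(b)$. A \emph{solution} at $(G,o)$ is a pair $(\theta,\psi)$ with
\[
\psi=-\nabla L(v),\qquad v=aU+G\tp+o,\qquad [U,G]^T\psi\in\partial R(\theta).
\]
Equivalently, $\theta$ is a minimizer and $\psi$ is its vector $\hp$. Unless stated otherwise, $o=0$. Since $L$ is convex and $\nabla L$ is $1$-Lipschitz, two solutions satisfy
\begin{equation}\label{coco}
\|\psi_1-\psi_2\|^2\le-(\psi_1-\psi_2)^T(v_1-v_2).
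\end{equation}
Adding the monotonicity inequality for $\partial R$, as in \cite[Appendix A]{B}, gives
\begin{equation}\label{basic}
\|\psi_1-\psi_2\|^2\le\psi_2^T(G_1-G_2)\tp_1-\psi_1^T(G_1-G_2)\tp_2-(\psi_1-\psi_2)^T(o_1-o_2).
\end{equation}
In particular, $\psi$ is unique and is $1$-Lipschitz in $o$.

We also use the following stability fact.
\begin{quote}
(S) Let $f_k\to f$ locally uniformly, all being finite and convex. Suppose that the minimizers of $f+R$ form a nonempty bounded set. Then for large $k$ the minimizers of $f_k+R$ exist and lie in a fixed ball, and their limit points minimize $f+R$.
\end{quote}
To see this, take a large sphere centered at a minimizer of $f+R$. By lower semicontinuity, the infimum of $f+R$ on the sphere exceeds the value at the center. This persists for $f_k+R$, and convexity confines the minimizers to the ball. The last claim follows from lower semicontinuity.

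By (S) and \eqref{basic}, the set $\mathcal O$ of matrices $G$ for which $E_0$ holds is open, and $\psi$ is continuous on it.

\begin{lemma}\label{diff}
For almost every $G\in\mathcal O$, the vector $\tp$ is unique and $(\tp,\psi)$ is differentiable at $G$. The first-order expansion holds for every choice of solutions at nearby matrices. The derivative of $\psi(\tp)^T$ is a symmetric operator on $\R^{n\times q}$.
\end{lemma}

\begin{proof}
Locally, all minimizers satisfy $\|\theta\|\le\varrho$ for some $\varrho$. The function
\[
f(G)=\max_{\|\theta\|\le\varrho}\big\{\varrho^2\|G\|_F^2/2-L(aU+G\tp)-R(\theta)\big\}
\]
is a maximum of convex functions, and $\varrho^2G+\psi(\tp)^T\in\partial f(G)$ for every solution. By the Alexandrov--Mignot theorem \cite[Theorem 13.51]{RW}, at almost every $G$ there is a symmetric $\mathcal H$ such that every element of $\partial f(G+\Delta)$ equals $\nabla f(G)+\mathcal H\Delta+o(\|\Delta\|)$. This proves the claims for $\psi(\tp)^T$.

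Now $\tp=(\psi(\tp)^T)^T\psi/\|\psi\|^2$. Hence $\tp$ is unique, and the increments between $G$ and $G+\Delta$ satisfy $\|\delta\tp\|=O(\|\Delta\|+\|\delta\psi\|)$. By \eqref{basic},
\begin{equation}\label{incr}
\|\delta\psi\|^2\le\psi^T\Delta\,\delta\tp-\delta\psi^T\Delta\tp ,
\end{equation}
so $\|\delta\psi\|=O(\|\Delta\|)$. By Stepanov's theorem \cite[3.1.9]{Fe}, a map is differentiable at almost every point where such a bound holds. This applies to $\psi$, and the formula for $\tp$ concludes the proof.
\end{proof}

\subsection{The matrix $M$}

Let $\cG$ be a Borel set of full measure in the set of $G$ that satisfy Lemma \ref{diff} and have $\tp\ne0$. On $\cG$, put
\begin{gather*}
\sigma=\|\tp\|,\qquad r=\|\psi\|,\qquad m=r/\sigma=\sqrt n/\rho,\qquad \nu=\tp/\sigma,\qquad\mu=\psi/r,\\
s=G^T\mu,\qquad u=G\nu,\qquad c=\mu^TG\nu,\qquad W=B_\mu^TGB_\nu .
\end{gather*}
The columns of $B_\mu$ and $B_\nu$ are orthonormal bases of $\mu^\perp$ and $\nu^\perp$. We choose them as smooth functions of $\mu$ and $\nu$ on each of finitely many Borel pieces of the spheres.

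For $h=(h_1,h_2)\in\R^{q-1}\times\R^{n-1}$, consider the direction
\begin{equation}\label{dir}
\dot G=\mu(B_\nu h_1)^T-B_\mu h_2\nu^T .
\end{equation}
Dots denote derivatives in this direction. Define a square matrix $M$, with blocks $M_{ij}$, by $Mh=(B_\nu^T\dot\nu,B_\mu^T\dot\mu)$. The product rule gives
\begin{equation}\label{su}
(B_\nu^T\dot s,-B_\mu^T\dot u)=(I+S(W)M)h,\qquad S(W)=\begin{pmatrix}0&W^T\\-W&0\end{pmatrix}.
\end{equation}
The infinitesimal form of \eqref{incr} is $\|\dot\psi\|^2\le r\sigma\,h^TMh$, and $\|\dot\psi\|\ge r\|\dot\mu\|$. Together with the symmetry in Lemma \ref{diff}, this gives
\begin{equation}\label{mono}
h^TMh\ge m\|(Mh)_2\|^2,\qquad\quad \diag(I,-I)M\text{ is symmetric}.
\end{equation}
In particular, $0\preceq M_{22}\preceq I/m$.

\begin{proof}[Proof of Proposition \ref{der}]
Let $G\in\cG$ and $o\perp\psi$. Apply \eqref{basic} to solutions at $(G+to\nu^T/\sigma,0)$ and at $(G,to)$:
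\[
\|\psi_1-\psi_2\|^2\le t\,\psi_2^To\,(\nu^T\tp_1/\sigma-1)-t\,\psi_1^To\,(\nu^T\tp_2/\sigma-1).
\]
Here $\psi_i^To=O(t)$, and $\tp_i\to\tp$ by (S). Hence $\psi_1-\psi_2=o(t)$. So the derivative of $\psi(to)$ equals the derivative in the direction \eqref{dir} with $h=(0,-B_\mu^To/\sigma)$. Thus $V=mB_\mu M_{22}B_\mu^T$.

The optimal value at $(G,to)$ has derivative $-o^T\psi(to)$ in $t$. It is at most $L(X\hb+to)+ng(\hb)$, with equality at $t=0$. Comparing second derivatives gives $o^TVo\le o^TDo$, so $\tr V\le\tr D$.
\end{proof}

From the formula for $V$ and from \eqref{xi}, on $\cG$ we have
\begin{equation}\label{tauhat}
O\xi=(0,\ s+\hat\tau\nu),\qquad \hat\tau:=\tr M_{22}=\sqrt n\,\hat v\rho .
\end{equation}

\section{Probabilistic tools}\label{Bsec}

\subsection{A determinant that is constant on fibres}

A \emph{fibre} is a level set of $(\nu,\mu,s,u)$ in $\cG$. If $G$ and $G'$ are in the same fibre, then $\Delta=G'-G$ satisfies $\Delta\nu=0$ and $\Delta^T\mu=0$. So they have the same solutions, and the same $\sigma,r,m,c$. Only $W$ varies along a fibre.

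Let $\Lambda(\tau,\alpha)=\diag(\tau I_{q-1},\alpha I_{n-1})$. Let $\mathcal T$ be the convex set of matrices $T$ for which $T+\Lambda(0,m)$ has a positive definite symmetric part. Put
\[
d_G(T)=\det\big(I+(S(W)+T)M\big).
\]
Suppose that $T\in\mathcal T$ and $h=-(S(W)+T)Mh$. Then $h^TMh=-(Mh)^TTMh$, so \eqref{mono} forces $Mh=0$ and hence $h=0$. Thus $d_G$ has no zero in $\mathcal T$. It equals $1$ at $-S(W)$, which is in the closure of $\mathcal T$. So $d_G>0$ on $\mathcal T$, and $d_G\ge0$ on its closure.

Define
\begin{gather*}
\cD(T)=d_G(T)/d_G(I),\qquad P(\tau,\alpha)=\cD(\Lambda(\tau,\alpha))=\sum_k\tau^kP_k(\alpha),\\
Q(\lambda)=\E_{W'}\,\cD\big(\Lambda(0,\lambda)-S(W')\big),\qquad \cR(T)=M\big(I+(S(W)+T)M\big)^{-1},
\end{gather*}
where $W'$ has iid $N(0,1)$ entries. Note that
\begin{equation}\label{ratios}
\frac{\cD(T+T')}{\cD(T)}=\det(I+T'\cR(T)),\qquad
\frac{\cD(\Lambda(0,\lambda)-S(W))}{\cD(-S(W))}=\det(I+\lambda M_{22}).
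\end{equation}
In particular, $Q(\lambda)>0$ for $\lambda>-m$.

\begin{lemma}\label{det}
\begin{enumerate}
\item[(a)] The function $\cD$ is the same at all points of a fibre. Hence so are $P$, $Q$ and $\cR$.
\item[(b)] Each $P_k$ is a polynomial in $\alpha+m$ with nonnegative coefficients, and $Q(\lambda)=\sum_{k<n}P_k^{(k)}(\lambda)$.
\item[(c)] Let $T=\diag(T_1,\alpha I)$ with $T_1\succ0$ and $\alpha>-m$. Then $\cR_{22}(T)$ is symmetric with eigenvalues in $[0,1/(\alpha+m)]$. Changing $T_1$ to another positive definite matrix changes $\tr\cR_{22}(T)$ by at most $3/(\alpha+m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ and $G'=G+\Delta$ be in one fibre. Take a solution at $G_t=G+t\dot G$, with $\dot G$ as in \eqref{dir}. It is also a solution at
\[
G_t'=G_t+(I-\mu_t\mu_t^T)\Delta(I-\nu_t\nu_t^T),
\]
with the same $(s_t,u_t)$. The curve $G_t'$ starts at $G'$ with velocity $\dot G-\mu\dot\mu^T\Delta-\Delta\dot\nu\nu^T$. This velocity is again of the form \eqref{dir}, with parameter $Ah$ for some matrix $A$. By \eqref{su},
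\[
M(G)=M(G')A,\qquad I+S(W(G))M(G)=\big(I+S(W(G'))M(G')\big)A .
\]
So $d_G=\det(A)\,d_{G'}$, and the normalized functions agree.

(b) A polynomial that is affine in each variable and nonnegative on the positive orthant has nonnegative coefficients. Indeed, to isolate a monomial, set the other variables to $0$ and let its own variables tend to infinity. Applying this to $x\mapsto\cD(\Lambda(0,-m)+\diag(x))$ gives the first claim.

For the second claim we may assume by continuity that $M$ is invertible. Then $\cD(T)$ is a multiple of $\det(A+T)$ for a fixed matrix $A$. Each entry $W'_{ij}$ appears in two symmetric positions of $S(W')$, with opposite signs. The determinant is therefore quadratic in $W'_{ij}$, and its leading coefficient is the principal minor with the two corresponding indices removed. So averaging over $W_{ij}'$ amounts to setting it to zero and applying $1+\partial_j\partial_i'$. Here $\partial_j$ and $\partial'_i$ differentiate in the corresponding diagonal entries of the first and second block.

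Since $\partial_j^2$ and $\partial_i'^2$ annihilate the determinant, the product of these operators is a sum over matchings. There are $k!$ matchings between two given sets of size $k$. Hence $Q(\lambda)$ is the sum over $k$ of $k!$ times the coefficient of $\tau^k\alpha^k$ in $P(\tau,\lambda+\alpha)$, as claimed.

(c) Let $\mathcal I=\diag(I,-I)$. Both $\mathcal IM$ and $(S(W)+T)\mathcal I$ are symmetric, so $\mathcal I\cR$ is symmetric. By \eqref{mono}, $x^T\cR x\ge(\alpha+m)\|(\cR x)_2\|^2$ for all $x$. This gives the eigenvalue bounds.

For $T'=\diag(T_1',\alpha I)$, the resolvent identity reads
\[
\cR_{22}(T)-\cR_{22}(T')=\cR_{21}(T)(T_1'-T_1)\cR_{12}(T').
\]
The left side has norm at most $1/(\alpha+m)$. So it suffices to show that $\cR_{21}(T)$ has rank at most $3$.

For $x\in\R^{q-1}$, let $\dot G(x)$ be the direction \eqref{dir} with $h=(I+(S(W)+T)M)^{-1}(x,0)$. By \eqref{su},
\[
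\cR_{21}x=B_\mu^T\dot\mu,\qquad B_\mu^T\dot u=\alpha B_\mu^T\dot\mu .
\]
Consider any two-dimensional subspace of vectors $x$ on which $\dot r=\dot\sigma=0$. For small $t$, the function
\[
x\mapsto U^T\big[\psi(G+t\dot G(x))-\psi(G-t\dot G(x))\big]
\]
is odd and continuous on its unit circle, so it vanishes at some $x_t$. Apply \eqref{coco} to solutions at $G\pm t\dot G(x_t)$. The term involving $aU$ drops out. Divide by $4t^2$ and let $t\to0$ along a sequence with $x_t\to x$. We obtain
\[
r^2\|\dot\mu\|^2\le-r\sigma\dot\mu^T\dot u=-r\sigma\alpha\|\dot\mu\|^2 .
\]
Since $\alpha>-m$, this gives $\cR_{21}x=0$. So the kernel of $\cR_{21}$ has codimension at most $1$ inside $\{\dot r=\dot\sigma=0\}$, and the rank is at most $3$.
\end{proof}

\subsection{Comparison of the determinants}

Write $\alpha=\tau+c$ from now on, whenever $\tau$ is the free variable. Let $\tau_0$ be the smallest $\tau>0$ such that
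\[
\tau(\alpha+m)\ge1\qquad\text{and}\qquad\tau\ge\tr\cR_{22}(\Lambda(\tau,\alpha)).
\]
Put $\alpha_0=\tau_0+c$ and $\cR_0=\cR_{22}(\Lambda(\tau_0,\alpha_0))$. By Lemma \ref{det}(c), $\tau_0$ exists and $\tau_0(\alpha_0+m)\le n$. Thus $\min\{\tau_0,\alpha_0\}\le\sqrt n$, and so $\tau_0\le\sqrt n+|c|$. By continuity,
\begin{equation}\label{alt}
\tr\cR_0=\tau_0\qquad\text{or}\qquad\tau_0(\alpha_0+m)=1 .
\end{equation}
Define
\[
\Theta(\tau)=e^{-\tau\alpha}P(\tau,\alpha),\qquad \mathcal J=\{\tau>0:\ \alpha>-m,\ |\tau-\tau_0|\le1\},\qquad J=\int_{\mathcal J}\Theta(\tau)\,d\tau .
\]
All of these are constant on fibres. So is the event
\[
\cN_K=\cG\cap\Big\{\tfrac1K\le\rho\le K,\ \ |c|\le(3+\sqrt K)\sqrt n,\ \ \tau_0\ge\tfrac{\sqrt n}{2K^2},\ \ \alpha_0\ge-\tfrac m2\Big\}.
\]

\begin{lemma}\label{comp}
\begin{enumerate}
\item[(a)] For $\lambda\ge-m$, we have $Q(\lambda)\le C(n+c^2)e^{\lambda\tau_0}J$.
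\item[(b)] If all conditions defining $\cN_K$ hold except the last one, which fails, then $Q(0)\le C(K)e^{-n/C(K)}J$.
\item[(c)] If $p\le Kn$ and $n\ge C(K)$, then on $\cN_K$ we have $Q(\lambda)\le C(K)e^{\lambda\tau_0}J$ for $|\lambda|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $P(\tau,\lambda+x)$ has nonnegative coefficients in $(\tau,x)$, and $k!=\int_0^\infty t^ke^{-t}dt$. So Lemma \ref{det}(b) gives $Q(\lambda)\le\int_0^\infty e^{-t}P(\tau_0,\lambda+t/\tau_0)\,dt$. Shifting $t$ and using \eqref{ratios},
\begin{equation}\label{Qint}
Q(\lambda)\le e^{\lambda\tau_0}\Theta(\tau_0)\int_{\tau_0(\lambda-\alpha_0)}^\infty e^{-t}\det(I+t\cR_0/\tau_0)\,dt .
\end{equation}
On this range $t\ge-n$, and the eigenvalues of $I+t\cR_0/\tau_0$ are nonnegative. By the AM--GM inequality, the determinant is at most $(1+t/n)^n$ if $t\ge0$ or if $\tr\cR_0=\tau_0$. Otherwise $-1\le t<0$ by \eqref{alt}, and the determinant is at most $1$. Since $\int_{-n}^\infty e^{-t}(1+t/n)^ndt=e^nn!/n^n\le e\sqrt n$, the integral in \eqref{Qint} is at most $C\sqrt n$.

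Since $P$ is nondecreasing in both arguments, $\Theta(\tau_0+x)\ge\Theta(\tau_0)e^{-x(2\tau_0+c)-x^2}$ for $x\ge0$. Hence
\begin{equation}\label{Jlow}
\Theta(\tau_0)\le C(\sqrt n+|c|)J ,
\end{equation}
and (a) follows.

(b) For $\lambda=0$, the lower limit in \eqref{Qint} is at least $\tau_0m/2\ge n/(4K^3)$. On that range $e^{-t}(1+t/n)^n\le e^{-t/C(K)}$. Conclude with \eqref{Jlow}.

(c) On $\cN_K$, each of $\tau_0$, $m$ and $\alpha_0+m$ lies between $\sqrt n/C(K)$ and $C(K)\sqrt n$. In particular $\tr\cR_0=\tau_0$ by \eqref{alt}.

\emph{Step 1: lower bound on $J$.} For $|x|\le1$, apply the Cauchy--Schwarz inequality to the nonnegative coefficients of $P$:
\[
\Theta(\tau_0+x)\Theta(\tau_0-x)\ge\Theta(\tau_0)^2e^{-2}\big(1-\tau_0^{-2}\big)^p\big(1-(\alpha_0+m)^{-2}\big)^n\ge\Theta(\tau_0)^2/C(K).
\]
Therefore $\Theta(\tau_0)\le C(K)J$.

\emph{Step 2: a bound on each $P_k$.} For $\alpha>-m$, let $\chi(\alpha)$ be the larger of $(\alpha+m)/(\alpha_0+m)$ and its inverse. By \eqref{ratios}, $\partial_\alpha\log\cD(\diag(T_1,\alpha I))=\tr\cR_{22}$. Integrating Lemma \ref{det}(c) in $\alpha$ gives, for every diagonal $T_1\succ0$,
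\[
\frac{\cD(\diag(T_1,\alpha I))}{\cD(\diag(T_1,\alpha_0I))}\le\chi(\alpha)^3\frac{P(\tau_0,\alpha)}{P(\tau_0,\alpha_0)}\le\chi(\alpha)^3e^{\tau_0(\alpha-\alpha_0)} .
\]
Clear the denominator. Both sides are then affine in each diagonal entry of $T_1$, so the inequality holds coefficient by coefficient, as in the proof of Lemma \ref{det}(b). Hence
\begin{equation}\label{Pk}
P_k(\alpha)\le\chi(\alpha)^3e^{\tau_0(\alpha-\alpha_0)}P_k(\alpha_0).
\end{equation}

\emph{Step 3: from derivatives to values.} Let $\omega=\tau_0(\lambda+m)$, so that $\omega\ge n/C(K)\ge1$. We claim that
\begin{equation}\label{poi}
P_k^{(k)}(\lambda)\le e\sqrt{1+2k/\omega}\;\tau_0^ke^{-k}P_k(\lambda+k/\tau_0).
\end{equation}
It suffices to check this for the monomials $(\alpha+m)^{j+k}$ with $j\ge0$. That is, we must bound
\[
b_j=\frac{(j+k)!}{j!}\,\frac{\omega^je^k}{(\omega+k)^{j+k}} .
\]
We have $b_j/b_{j-1}=(j+k)\omega/(j(\omega+k))$, so $b_j$ is largest at $j=\lfloor\omega\rfloor\ge\omega/2$. The sequence $l!e^l/l^{l+1/2}$ is decreasing. So for this $j$,
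\[
b_j\le\sqrt{1+k/j}\,(\omega/j)^j\le e\sqrt{1+2k/\omega},
\]
which proves \eqref{poi}.

For $k<n$, both $k/\omega$ and $\chi(\lambda+k/\tau_0)$ are at most $C(K)$. Combining \eqref{Pk} and \eqref{poi} and summing over $k$,
\[
Q(\lambda)\le C(K)e^{\tau_0(\lambda-\alpha_0)}\sum_k\tau_0^kP_k(\alpha_0)=C(K)e^{\lambda\tau_0}\Theta(\tau_0).
\]
Step 1 completes the proof.
\end{proof}

\subsection{The change of variables}

Given $G\in\cG$, draw $\tau$ from the density $\Theta/J$ on $\mathcal J$. With $\alpha=\tau+c$, set
\begin{equation}\label{zz}
z=s+\tau\nu,\qquad z'=u-\alpha\mu .
\end{equation}
Let $N\sim N(0,I_{q+n})$. The next inequality is the key step.

\begin{proposition}\label{key}
Let $\lambda\ge-m/2$ be a Borel function on $\cG$ that is constant on fibres. For every Borel $f\ge0$,
\[
\E\Big[I_\cG\,\frac J{Q(\lambda)}\det(I+\lambda M_{22})\,f(z,z')\Big]\le\sqrt{2\pi}\,\E f(N).
\]
\end{proposition}

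\begin{proof}
Consider the map $\Psi(G,\tau)=(z,z',W)$ on $\{G\in\cG,\ \tau\in\mathcal J\}$. Its source and target both have dimension $nq+1$.

\emph{Step 1: $(z,z')$ determines $\tau$ and the fibre.} Suppose that $(G_1,\tau_1)$ and $(G_2,\tau_2)$ give the same $(z,z')$. By \eqref{zz}, $\nu_i^Tz=\alpha_i$ and $\mu_i^Tz'=-\tau_i$. Put $\delta_\mu=1-\mu_1^T\mu_2$ and $\delta_\nu=1-\nu_1^T\nu_2$. Then
\[
\mu_2^T(G_1-G_2)\nu_1=\mu_2^T(z'+\alpha_1\mu_1)-(z-\tau_2\nu_2)^T\nu_1=-\alpha_1\delta_\mu-\tau_2\delta_\nu ,
\]
and the same holds with the indices exchanged. Also
\[
\|\psi_1-\psi_2\|^2\ge2r_1r_2\delta_\mu=(r_2\sigma_1m_1+r_1\sigma_2m_2)\delta_\mu .
\]
Substituting in \eqref{basic} gives
\[
\big[r_2\sigma_1(\alpha_1+m_1)+r_1\sigma_2(\alpha_2+m_2)\big]\delta_\mu+\big[r_2\sigma_1\tau_2+r_1\sigma_2\tau_1\big]\delta_\nu\le0 .
\]
Both brackets are positive, so $\mu_1=\mu_2$ and $\nu_1=\nu_2$. Then $\tau,\alpha,s,u$ also agree. Since the fibre and $W$ determine $G$, the map $\Psi$ is injective.

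\emph{Step 2: the densities.} We have
\[
\|G\|_F^2=\|s\|^2+\|u\|^2-c^2+\|W\|_F^2,\qquad \|z\|^2+\|z'\|^2=\|s\|^2+\|u\|^2-c^2+2\tau\alpha .
\]
Writing $\varphi$ for the standard normal density in any dimension, we get $\varphi(G)e^{-\tau\alpha}=\sqrt{2\pi}\,\varphi(\Psi(G,\tau))$.

\emph{Step 3: the Jacobian.} Write a general direction as the sum of \eqref{dir}, of $k\mu\nu^T$, and of $B_\mu\Delta B_\nu^T$. The variables $(k,h,\dot\tau,\Delta)$ are orthonormal coordinates on the source. On the target, use the coordinates
\[
\nu^T\dot z+\mu^T\dot z',\qquad(B_\nu^T\dot z,-B_\mu^T\dot z'),\qquad\nu^T\dot z,\qquad\dot W ,
\]
which form a system of determinant $\pm1$. We compute the diagonal blocks in turn.

We have $\nu^T\dot s=k+u^T\dot\mu$, $\mu^T\dot u=k+s^T\dot\nu$ and $\dot c=k+u^T\dot\mu+s^T\dot\nu$. So the first coordinate equals $k$. Moving $G$ along $B_\mu\Delta B_\nu^T$ leaves the solution, $s$ and $u$ unchanged. So $\Delta$ enters only the last coordinate, through the identity map. The second coordinate does not involve $\dot\tau$. For $k=0$ it equals $(I+(S(W)+\Lambda(\tau,\alpha))M)h$, by \eqref{su}. The third coordinate is $\nu^T\dot s+\dot\tau$.

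The derivative is thus block triangular, and
\[
|\det\nabla\Psi|=d_G(\Lambda(\tau,\alpha))=P(\tau,\alpha)/\cD(-S(W)).
\]

\emph{Step 4: integration.} By Steps 2 and 3 and by \eqref{ratios}, the expectation in the statement equals
\[
\sqrt{2\pi}\iint f(z,z')\,\frac{\cD(\Lambda(0,\lambda)-S(W))}{Q(\lambda)}\,\varphi(\Psi)\,|\det\nabla\Psi|\,dG\,d\tau .
\]
The change of variables formula holds for any injective map that is differentiable at each point of a Borel set, relative to that set \cite[263D]{Fr}. We apply it on each piece where $B_\mu$ and $B_\nu$ are smooth. This gives an integral against $\varphi(z,z',W)$ over the image of $\Psi$.

Fix $(z,z')$. By Step 1 and Lemma \ref{det}(a), $\cD$, $\lambda$ and $Q$ do not depend on $W$. The fraction is nonnegative for every matrix $W$, and its Gaussian integral over all $W$ is $1$ by the definition of $Q$. So its integral over the image is at most $1$.
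\end{proof}

\subsection{The coupling}

We extend $(z,z')$ outside $\cG$. Suppose that $G\in\mathcal O$ and $\tp=0$. Then $a$ minimizes $L(aU)+R(a,0)$, so $\mu$ equals a vector $\mu_0$ that depends only on $(U,y)$. In this case $O\xi=(0,G^T\mu_0)$. We set $z=G^T\mu_0$ and let $z'$ be an independent standard normal vector. In all remaining cases, we let $(z,z')$ be an independent copy of $N$.

Let $\Xi=\max\{1,Q(0)/J\}$ on $\cG$, and $\Xi=1$ elsewhere. Proposition \ref{key} with $\lambda=0$ gives $\E[f(z,z')/\Xi]\le5\,\E f(N)$ for all $f\ge0$.

Let $A_j=\{e^j\le\Xi<e^{j+1}\}$ and $\pi_j=\P(A_j)$ for $j\ge0$. Given $A_j$, the pair $(z,z')$ has density at most $5e^{j+1}/\pi_j$ with respect to the law of $N$. Talagrand's inequality \cite{T} bounds the squared $2$-Wasserstein distance to the standard Gaussian by twice the relative entropy. So on each $A_j$ we can couple $(z,z')$ with a standard normal vector $(Z^\perp,Z')$ such that the error $\mathcal E=\|(z,z')-(Z^\perp,Z')\|$ satisfies
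\[
\E[I_{A_j}\mathcal E^2]\le2\pi_j\log(5e^{j+1}/\pi_j)\le C\big((1+j)\pi_j+e^{-j}\big).
\]
The last step uses $\pi\log(e^{-j}/\pi)\le e^{-j}$. Optimal couplings can be chosen measurably in $(U,y)$. Then $(Z^\perp,Z')$ is standard normal and independent of $(U,y)$.

We now sum over $j$. Lemma \ref{comp}(a) and $|c|\le\|G\|$ give $\E\log\Xi\le C\log(n+p)$. Hence
\begin{equation}\label{coup}
\E[\mathcal E^2]\le C\log(n+p),\qquad\E\big[I_{\{\Xi\le x\}}\mathcal E^2\big]\le C(1+\log x)\quad\text{for }x\ge1 .
\end{equation}

\section{Proofs of Section \ref{sec:main}}\label{C}

Let $Z=O^T(Z_0,Z^\perp)$, where $Z_0\sim N(0,1)$ is independent of everything else. By \eqref{tauhat} and $|\tau-\tau_0|\le1$, almost surely on $E_0$,
\begin{equation}\label{tri}
\|\xi-Z\|\le|Z_0|+\mathcal E+I_\cG\,(1+|\hat\tau-\tau_0|).
\end{equation}
Recall that $0\preceq M_{22}\preceq I/m$, and that $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. Therefore
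\begin{equation}\label{logdet}
\det(I+\lambda M_{22})\ge\exp(\lambda\hat\tau-\lambda^2\rho^2)\qquad\text{for }|\lambda|\le m/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\varsigma^2=\log(n+p)/8$, which is at most $n/4$. Then $\lambda=\pm\varsigma/\rho$ satisfies $|\lambda|\le m/2$. Apply Proposition \ref{key} with $f=1$, together with Lemma \ref{comp}(a) and \eqref{logdet}. We get $\E[I_\cG e^Y]\le C$ for
\[
Y=\varsigma|\hat\tau-\tau_0|/\rho-\varsigma^2-\log(n+c^2).
\]
Hence $\E[I_\cG Y_+^4]\le C$. Also $\E\log^4(n+\|G\|^2)\le C\log^4(n+p)$. It follows that
\[
\E\big[I_\cG|\hat\tau-\tau_0|^4/\rho^4\big]\le C\log^2(n+p).
\]
These bounds are uniform in $(U,y)$. Conclude with \eqref{coup}, \eqref{tri} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
On $E_K$ we have $\|\xi\|\le\|G\|+K\sqrt n$. So we may assume that $n\ge C(K)$. By the Cauchy--Schwarz inequality, we may also discard any event of probability at most $C(K)e^{-\sqrt n/C(K)}$.

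We show that $E_K\setminus\cN_K$ is such an event, by checking the last three conditions of $\cN_K$ in order.
\begin{itemize}
\item The bound on $|c|$ holds when $\|G\|\le3\sqrt n+\sqrt p$. This fails with probability at most $e^{-2n}$.
\item Apply Proposition \ref{key} with $\lambda=1$, and use Lemma \ref{comp}(a) and \eqref{logdet}. On $E_K$ this gives $\E[I_{E_K}e^{\hat\tau-\tau_0}/(n+c^2)]\le C(K)$. Since $\hat\tau\ge\sqrt n/K^2$ on $E_K$, Markov's inequality controls the event $\tau_0<\sqrt n/(2K^2)$.
\item Lemma \ref{comp}(b) and Proposition \ref{key} with $\lambda=0$ control the event $\alpha_0<-m/2$.
\end{itemize}

On $\cN_K$, Lemma \ref{comp}(c) gives $\Xi\le C(K)$. Now apply Proposition \ref{key} with $\lambda=\pm I_{\cN_K}$, and use Lemma \ref{comp}(c) and \eqref{logdet}. Together with \eqref{coup}, this gives
\begin{equation}\label{good}
\E\big[I_{\cN_K}\big(\mathcal E^2+e^{|\hat\tau-\tau_0|}\big)\big]\le C(K).
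\end{equation}
The claim follows from \eqref{tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pred}]
On $E_K$ we have the identities
\begin{align*}
X\hb-\hat\gamma\hp-a_*Xw&=\sigma(u-m\hat\gamma\mu)=\sigma\big(z'+(\alpha-m\hat\gamma)\mu\big),\\
\hat v\|\Sigma^{1/2}\hb\|^2+\tfrac1n\hp^TX\hb-\hat\gamma\hat r^2-a_*t_*&=\hat r^2\rho\,n^{-1/2}(\hat\tau+c-m\hat\gamma).
\end{align*}
Since $\hat\gamma\le K$, small $n$ and the event $E_K\setminus\cN_K$ are handled as in the previous proof. By \eqref{good}, it suffices to prove that on $E_K\cap\cN_K$,
\begin{equation}\label{goal}
|m\hat\gamma-\alpha_0|\le C(K)(1+|\hat\tau-\tau_0|).
\end{equation}

We first check that $a$ is differentiable in $G$. We have $\tr D\ge n\hat v>0$, and almost surely no entry of $U$ vanishes. So $DU\ne0$. Two minimizers with different $a$ would make $\nabla L$ constant on a segment in direction $U$, which is impossible. Thus $a$ is unique, and it is continuous at $G$ by (S). The increments satisfy
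\[
\delta\psi=-D\big(U\,\delta a+\delta(G\tp)\big)+o(|\delta a|+\|\delta G\|),
\]
and differentiability follows.

Let $\gamma_0=\alpha_0/m\ge-1/2$. For $x\in\R^{n-1}$, take the direction \eqref{dir} with $h=(I+(S(W)+\Lambda(\tau_0,\alpha_0))M)^{-1}(0,x)$. Then $\cR_0x=B_\mu^T\dot\mu$ and $x=B_\mu^T(\alpha_0\dot\mu-\dot u)$. The conditions $\dot a=\dot\sigma=\dot r=\mu^T\dot u=0$ define a subspace of codimension at most $4$. On it, $\dot\mu=-D\dot u/m$ and $B_\mu x=-(I+\gamma_0D)\dot u$. Hence on this subspace
\[
\cR_0x=m^{-1}B_\mu^TD(I+\gamma_0D)^{-1}B_\mu x .
\]
Both matrices have eigenvalues in $[0,2/m]$, and $\tr\cR_0=\tau_0$. Taking traces gives $|m\tau_0-nH(\gamma_0)|\le10$. In particular,
\[
H(\gamma_0)\ge1/C(K),\qquad|H(\gamma_0)-\hat v|\le(m|\hat\tau-\tau_0|+10)/n .
\]
By the Cauchy--Schwarz inequality, $(1/H)'\ge1$ on $(-1,\infty)$. So $|\hat\gamma-\gamma_0|\le|1/\hat v-1/H(\gamma_0)|$, and \eqref{goal} follows.
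\end{proof}

\section{Proofs of Sections \ref{sec:ns} and \ref{sec:ex}}

\begin{proof}[Proof of Theorem \ref{nonsmooth}]
View $\zeta$ as an additional column of the design, indexed by $0$, whose coefficient is constrained to equal $\varepsilon$. The new design is Gaussian with covariance $\diag(\Sigma,1)$. The roles of $G$ and $\tp$ are played by $\tilde G=[G,\zeta]$ and $\tilde\theta=(\tp,\varepsilon)\ne0$.

\emph{Smooth losses.} Suppose first that $\ell_y'$ is Lipschitz, uniformly in $y$. Rescaling the objective changes neither $\mu$ nor $\xi$, so we may assume that Assumption \ref{a2} holds. Appendix \ref{Bsec} does not use the condition $p\le e^n$. It provides a vector $z=\tilde G^T\mu+\tau\tilde\theta/\|\tilde\theta\|$ satisfying \eqref{coup}.

The last coordinate of $z$ is $z_0=\zeta^T\mu+\tau\varepsilon/\|\tilde\theta\|$. So the adjustment in \eqref{dith} satisfies $n\hat v/r=\tau/\|\tilde\theta\|-z_0/\varepsilon$. Writing $z_{-0}$ for the other coordinates, we get
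\[
O\xi=(0,\ z_{-0}-z_0\tp/\varepsilon).
\]
By the Cauchy--Schwarz inequality,
\[
\|z_{-0}-z_0\tp/\varepsilon-Z_{-0}^\perp\|^2\le(1+\sigma_*^2/\varepsilon^2)\big(\mathcal E^2+z_0^2\big).
\]
Since $\E[z_0^2]\le2+2\E[\mathcal E^2]$, the claim follows from \eqref{coup}. The constant does not depend on the Lipschitz constant of $\ell_y'$.

\emph{General losses.} Fix $(U,y)$. By (S), the set of $\tilde G$ with a nonempty bounded set of minimizers is open, and the optimal value $\phi(\tilde G)$ is locally Lipschitz on it. By Rademacher's theorem, $\phi$ is differentiable almost everywhere there.

Consider a point of differentiability and any solution. Since $-\varepsilon\psi$ is a subgradient of $\phi$ in $\zeta$, we have $\nabla_\zeta\phi=-\varepsilon\psi$. If $\Delta\tilde\theta=0$, then $\phi(\tilde G+t\Delta)\le\phi(\tilde G)$ for all $t$, so $\nabla\phi\perp\Delta$. Together these give $\nabla\phi=-\psi\tilde\theta^T$. Hence $(\tp,\psi)$ is almost surely unique on $E_0$.

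Replace $L$ by its Moreau envelopes $L_k$. These have Lipschitz gradients and converge to $L$ locally uniformly. On $E_0$, the minimizers stay bounded by (S). The vectors $\psi_k$ also stay bounded, because $L$ is finite. Every limit point solves the KKT conditions for $L$. By uniqueness, $(\tp_k,\psi_k)\to(\tp,\psi)$, and so $\xi_k\to\xi$, almost surely on $E_0$.

Let $Z_k$ be the Gaussian vector given by the smooth case. The joint laws of $Z_k$ with the data and with $(I_{E_0},I_{E_0}\xi,I_{E_0}\sigma_*)$ have fixed marginals, so they are tight. A weak limit along a subsequence defines $Z$, and Fatou's lemma gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lasso}]
The event $E_0$ always holds. Constants below depend on $(A,\delta)$ only.

\emph{Upper bound on $\rho$.} Comparing the objective with its value at $0$ gives $\|\hb\|_1\le A\sqrt n$ and $\frac1n\sum_i(y_ix_i^T\hb)_-\le1$. Let $T\ge2A$, and put
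\[
\mathcal K=\{b:\ \|\Sigma^{1/2}b\|\le1,\ \|b\|_1\le A\sqrt n/T\}.
\]
Suppose that $\|\Sigma^{1/2}\hb\|\ge T$. Then $b=\hb/\|\Sigma^{1/2}\hb\|$ lies in $\mathcal K$, and the empirical mean of $(y_ix_i^Tb)_-$ is at least $1/(2A)$ below its expectation.

By symmetrization and contraction, the expected largest deviation over $\mathcal K$ is at most $4n^{-1/2}\E\sup_{b\in\mathcal K}x_1^Tb$. Soft-thresholding $x_1$ at a level $s$ bounds this by
\[
4sA/T+4A\,\E\big[(\sqrt A|Z_0|-s)_+^2\big]^{1/2},\qquad Z_0\sim N(0,1).
\]
Choose $s$ large, and then $T$ large. By Markov's inequality, $\|\Sigma^{1/2}\hb\|\le T$ with probability at least $1-\delta/2$.

Intersect with the event $\|X\Sigma^{-1/2}\|\le3\sqrt n+\sqrt p$. Then at least half of the values $|x_i^T\hb|$ are bounded by a constant. So $\hat r\ge r_0$ for a constant $r_0>0$, and $\rho\le T/r_0$. Call this event $E$.

\emph{Lower bound on $\hat v\rho$.} The KKT conditions give $\|X^T\hp\|_\infty\le A\sqrt n$. So on $E$, the vector $\Sigma^{-1/2}X^T\mu$ lies in $\mathcal C=\Sigma^{-1/2}[-A/r_0,A/r_0]^p$. This vector differs from $\xi+(U^T\mu)\Sigma^{1/2}w$ by a vector of norm $\sqrt n\,\hat v\rho$. Hence
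\[
\sqrt n\,\hat v\rho\ge\dist\big(Z+(U^T\mu)\Sigma^{1/2}w,\ \mathcal C\big)-\|\xi-Z\| .
\]
The distance to $\mathcal C$ is convex and even. So for each fixed $t$,
\[
\E\dist(Z+t\Sigma^{1/2}w,\mathcal C)\ge\E\dist(Z,\mathcal C)\ge(Ap)^{-1/2}\sum_{j=1}^p\E(|x_{1j}|-A/r_0)_+\ge c_1\sqrt n
\]
for a constant $c_1>0$. The distance is also $1$-Lipschitz, and $|U^T\mu|\le\|U\|\le2\sqrt n$ with probability tending to one. Gaussian concentration and a union bound over integers $|t|\le2\sqrt n+1$ show that the random distance above exceeds $c_1\sqrt n/2$ with probability tending to one.

Finally, $I_E\|\xi-Z\|=O_\P(\sqrt{\log n})$ by Theorem \ref{main}(i). So $\hat v\rho\ge c_1/4$ on $E$, outside an event of vanishing probability. Since $\hat v\le1$ and $\rho\le T/r_0$, both $\hat v$ and $\rho$ are bounded below.
\end{proof}

\end{document}
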